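\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{appxlem}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Blackwell Theorem for Biased Perception}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balzer and Young (2024) call one way of perceiving private information more accurate than another if it leaves the agent better off in every mechanism. They characterize this order for scalar types and bilinear utility. We characterize it for types of any dimension and extend the result to nonlinear and non-quasi-linear utility. Accuracy holds exactly when the two distributions of perceptions are joined by a process that becomes a martingale once a drift determined by the two biases is removed. The same processes yield the exact worst-case welfare loss between any two ways of perceiving. From two dimensions on, the process cannot be replaced by a single garbling, even one of infinite mass, and menus of bounded size cannot test accuracy, even approximately.
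\end{abstract}

\section{Introduction}

Screening theory usually takes for granted that people know what they want. \citet{by2024} study an agent who does not. Unless the agent pays a cognitive cost, they act on a perceived type, which is drawn from a \emph{perception-generating process} (PGP) and may be biased. A basic question is then when one PGP is \emph{more accurate} than another, in the sense that it serves the agent at least as well in every mechanism. For unbiased perception the answer is the theorem of \citet{blackwell1953}. For biased perception, Balzer and Young answer it when the type is a single number that multiplies the allocation. They also show that, in that case, a posted price maximizes the incentive to pay attention. Among the problems they leave open are more general utility functions and more than two cognitive states.

Consider a household choosing a phone contract. It values data and calls, and it may misjudge both. Because contracts bundle the two, an error about one can offset or compound an error about the other, so its perception cannot be assessed one attribute at a time. The scalar analysis rests on the fact that every mechanism is a mixture of posted prices, and this fails for the household. It can also fail for a one-parameter type that enters utility nonlinearly.

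In Section~\ref{sec:model} we set up a model that covers these cases. Types may have any dimension, including infinite, and the only distributional assumption is that types and perceptions have finite means.

Section~\ref{sec:main} contains our main result. To compare PGPs $\rho$ and $\rho'$, let the distribution of perceptions move linearly from that of $\rho'$ to that of $\rho$, and let the difference between the two biases act as a drift. Then $\rho$ is more accurate than $\rho'$ if and only if some process with these marginals and this drift has a martingale as its remainder. An equivalent test asks for a one-parameter family of ordinary mean-preserving spreads. When the PGPs are not ranked, the least attainable departure from a martingale equals the largest loss from having $\rho$ in place of $\rho'$. As a special case we obtain the largest value of attention that any mechanism can create.

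One would like the certificate to be a single garbling, as it is for Blackwell. We show that this is impossible. A generous version of that statement is true for one good, but it is false for two, even with only three true types. Coarse screening breaks down at the same point. With two goods and $n$ possible pairs of type and perception, the share of the maximal value of attention that $k$-item menus can guarantee is of order exactly $k/n$. Moreover, for every $k$, one PGP can beat another in all $k$-item menus and yet lose by a fixed amount in a larger one.

Section~\ref{sec:app} applies the characterization to agents with many cognitive states and to preferences that are not quasi-linear. Proofs are in the appendix.

\section{Literature Review}

The closest results are one-dimensional. Proposition~3 of \citet{by2024} characterizes accuracy by a scalar statistic $S(\cdot;\rho)$. An equivalent statistic characterizes dominance among mean forecasts in \citet[Theorem~2.1]{kz2021}, who build on \citet{ehm2016}; see \citet{schervish1989} for probability forecasts. For binary outcomes, \citet{fqt2025} define the largest payoff gap between two miscalibrated predictors and give a dual formula in terms of flows. Our shortfall is their gap, up to normalization, and both descend from the deficiency of \citet{lecam1964}. To our knowledge, no martingale characterization was available for two biased PGPs in higher dimensions. \citet{klst2023} show that evaluating miscalibrated multiclass forecasts does not reduce to evaluating them one outcome at a time.

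A second literature asks which parts of Blackwell's theorem survive non-Bayesian updating. \citet{ms1997} and \citet{whitmeyer2023} study when information is valuable to someone who misreads it. \citet{yy2026} prove that an integral stochastic order admits order-preserving couplings exactly when its test functions are closed under pointwise minima, and derive limits on Blackwell-type theorems for distorted updating rules. Our certificate is of a different kind, since its drift depends on both PGPs. The design of incentives for attention is related to the optimization of scoring rules in \citet{lhsw2022}, where V-shaped rules are optimal in one dimension. Our bounds on menu size are in the spirit of those of \citet{hn2019} for revenue.

Our proofs borrow from martingale transport. Lemma~\ref{lem:transport} is the quantitative form of the theorem of \citet{strassen1965} that appears for $\R^d$ in \citet{grst2017}; we prove the version we need. Chaining one-step couplings and passing to a limit is the standard route to martingales with given marginals \citep{kellerer1972,hr2013}. \citet{mbls2026} note that one step with prescribed conditional means is a Strassen problem. In $\R^d$, the functionals that are non-negative on convex functions also have analytic descriptions, by matrix-valued measures \citep{lions1998} and by measure-preserving maps \citep{clr2008}. What we add is an exact probabilistic description, together with a proof that its one-step version fails.

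\section{The Model}\label{sec:model}

\subsection{Formal Framework}

\textbf{Basic Setting:} Types lie in a closed subset $\Theta$ of a separable Banach space $B$. Allocations lie in a convex, weak$^*$-compact subset $Q$ of the dual space. Type $\theta$ obtains $\ip{q}{\theta}-t$ from allocation $q$ and transfer $t$. Allocations distinguish types: if $z\ne0$, then $\ip{q}{z}$ is not constant on $Q$. Write
\[
h(z)\equiv\max_{q\in Q}\ip{q}{z}.
\]
The reader may keep in mind $B=\R^d$ and $Q=[0,1]^d$, where $h(z)=\sum_i\max\{z_i,0\}$. The model of \citet{by2024} is $\Theta=Q=[0,1]$.

\medskip\noindent\textbf{Perception:} The true type $\theta$ has distribution $F$. A PGP $\rho$ draws a perception $\pi\in\Theta$ conditional on $\theta$. We assume $\E\|\theta\|+\E\|\pi\|<\infty$. All PGPs that we compare share the prior $F$.

\medskip\noindent\textbf{Mechanisms:} A mechanism $\M=(q,t)$ assigns an outcome in $Q\times\R$ to each report, measurably and incentive compatibly.\footnote{Measurability of $q$ means that $\pi\mapsto\ip{q(\pi)}{z}$ is Borel for every $z\in B$. Ties may be broken in any measurable way.} Let $U(\pi|\theta)\equiv\ip{q(\pi)}{\theta}-t(\pi)$ and $u(\theta)\equiv U(\theta|\theta)$. Incentive compatibility says that the loss from misperception is non-negative:
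\begin{equation}\label{eq:IC}
\ell(\theta,\pi)\equiv u(\theta)-U(\pi|\theta)=u(\theta)-u(\pi)-\ip{q(\pi)}{\theta-\pi}\ge0 .
\end{equation}
In particular, $u$ is Lipschitz. A mechanism is a \emph{$k$-item menu} if it uses at most $k$ outcomes.

\medskip\noindent\textbf{Cognitive States:} An attentive agent pays $\kappa\ge0$, reports $\theta$, and obtains $V_A(\M)\equiv\E\,u(\theta)$ before this cost. An inattentive agent reports $\pi$ and obtains $V_I(\M;\rho)\equiv\E\,U(\pi|\theta)$. The \emph{value of attention} is $\nu(\M;\rho)\equiv V_A(\M)-V_I(\M;\rho)=\E\,\ell(\theta,\pi)$. The agent chooses the better state, so welfare is $\max\{V_A(\M)-\kappa,V_I(\M;\rho)\}$.

\subsection{Accuracy and Bias}

\begin{definition}
The \textbf{shortfall} of $\rho$ relative to $\rho'$ is
\[
D(\rho,\rho')\equiv\sup_{\M}\,[V_I(\M;\rho')-V_I(\M;\rho)].
\]
We say that $\rho$ is \textbf{more accurate} than $\rho'$ if $D(\rho,\rho')=0$.
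\end{definition}

One-item menus show that $D\ge0$, and the Lipschitz bound shows that $D<\infty$. The welfare difference at any $\kappa$ is at most $D$, and for large $\kappa$ it equals the difference in $V_I$. So $D$ is the worst welfare loss over all mechanisms and cognitive costs, and our notion of accuracy is that of \citet{by2024}.

Let $F_I$ be the distribution of $\pi$, and let $b(\pi)\equiv\E[\theta|\pi]-\pi$ be the \emph{bias}, that is, the correction a Bayesian would make to the perception. The PGP is \emph{unbiased} if $b=0$ almost surely. Primes denote the same objects for $\rho'$. Conditioning on $\pi$ gives
\begin{equation}\label{eq:VI}
V_I(\M;\rho)=\int\big[u(x)+\ip{q(x)}{b(x)}\big]\,dF_I(x).
\end{equation}

\subsection{Examples of Environments}

\textbf{Several Goods:} Take $\Theta\subseteq\R^d$ and $Q=[0,1]^d$. Values may be correlated and unbounded.

\medskip\noindent\textbf{Nonlinear Valuations:} Let $A$ be a compact metric space of alternatives. A type is a continuous valuation $\theta:A\to\R$, normalized to vanish at a fixed $a_0\in A$. Let $B$ be the space of such functions and $Q$ the set of lotteries on $A$. Neither linearity nor single crossing is required.

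\medskip\noindent\textbf{Forecasts:} Let $\Theta$ be the simplex of beliefs over $d$ states and $Q=[0,1]^d$. Up to scale, mechanisms are the bounded proper scoring rules, and a PGP is a forecaster who may be miscalibrated.

\section{Accuracy and the Value of Attention}\label{sec:main}

\subsection{The Characterization}

Fix $\rho$ and $\rho'$. Let $f$ and $f'$ be the densities of $F_I$ and $F_I'$ with respect to $m\equiv F_I+F_I'$. Define
\[
F_s\equiv(1-s)F_I'+sF_I\quad(0\le s\le1),\qquad
a_s\equiv\frac{f'b'-fb}{(1-s)f'+sf}\quad(0<s<1).
\]
The drift $a_s$ applies the correction that $\rho'$ needs and reverses the correction that $\rho$ needs. By \eqref{eq:VI}, for every $s\in(0,1)$,
\begin{equation}\label{eq:diff}
V_I(\M;\rho)-V_I(\M;\rho')=\int u\,d(F_I-F_I')-\int\ip{q}{a_s}\,dF_s .
\end{equation}

\begin{definition}
A \textbf{transition} from $\rho'$ to $\rho$ is a $\Theta$-valued process $(X_s)_{s\in[0,1]}$, continuous in probability, with $X_s\sim F_s$ for all $s$. Its \textbf{residual} is
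\[
Y_s\equiv X_s-\int_0^s a_r(X_r)\,dr .
\]
\end{definition}

The integral is taken in $L^1$ (Lemma~\ref{lem:cont}), and $(\F_s)$ denotes the filtration generated by $X$.

We also use a static comparison. For $\lambda\in(0,1]$, let $G_\lambda\equiv\frac{1-\lambda}{2}F_I+\frac{1+\lambda}{2}F_I'$. Let $H_\lambda$ be the equal mixture of the distributions of
\[
\pi+\lambda b(\pi)\quad(\pi\sim F_I)\qquad\text{and}\qquad \pi'-\lambda b'(\pi')\quad(\pi'\sim F_I').
\]
Thus perceptions under $\rho$ are moved toward the truth, and those under $\rho'$ are moved away from it. Recall that $H$ is a \emph{mean-preserving spread} of $G$ if there are $X\sim G$ and $Z\sim H$ with $\E[Z|X]=X$.

\begin{prop}\label{prop:main}
The following are equivalent:
\begin{enumerate}[1.]
\item $\rho$ is more accurate than $\rho'$;
\item $H_\lambda$ is a mean-preserving spread of $G_\lambda$ for every $\lambda\in(0,1]$;
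\item there is a transition from $\rho'$ to $\rho$ whose residual is a martingale.
\end{enumerate}
\end{prop}

If both PGPs are unbiased, the drift vanishes. Statement 3 then says that Bayesian learning can carry $F_I'$ to $F_I$, which is Blackwell's criterion. In general, the drift absorbs the part of the welfare comparison that is due to bias, and what remains must be learning.

Proposition~\ref{prop:main} is the zero case of an exact formula. Define the \emph{defect} of a transition as the least $\varepsilon\in[0,\infty]$ such that
\begin{equation}\label{eq:defect}
\E\,h\big(\E[Y_s-Y_{s'}\,|\,\F_s]\big)\le\varepsilon\,(s'-s)\qquad\text{for all }0\le s<s'\le1 .
\end{equation}
Its one-step counterpart is $T(G,H)\equiv\inf\E\,h(X-\E[Z|X])$, where the infimum is over couplings of $X\sim G$ and $Z\sim H$.

\begin{prop}\label{prop:dual}
For any two PGPs,
\[
D(\rho,\rho')=\min\{\text{defect of a transition from $\rho'$ to $\rho$}\}
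=\sup_{0<\lambda\le1}\frac{2\,T(G_\lambda,H_\lambda)}{\lambda}
=\lim_{\lambda\downarrow0}\frac{2\,T(G_\lambda,H_\lambda)}{\lambda}.
\]
The minimum is attained. The supremum defining $D$ is unchanged if it is restricted to finite menus.
\end{prop}

If $\rho'$ is perfect perception, then $D(\rho,\rho')=\sup_\M\nu(\M;\rho)$. The proposition therefore gives the cognitive cost below which some mechanism induces attention and above which none does.

The key step of the proof is the timing of the drift. Moving a perception forward along $a_s$ before comparing distributions does not work, because convexity of $u$ then gives an inequality in the wrong direction. We instead undo the drift at the \emph{end} of each short step. Convexity then gives exactly the inequality that Strassen's theorem requires, with no discretization error and no need for smoothness.

\begin{example}[Conservatism]
Let $\Theta$ be convex and $\pi=\alpha\theta+(1-\alpha)\mu$, where $\mu=\E\theta$ and $\alpha\in(0,1)$. Let $\rho'$ be unbiased with the same distribution of perceptions. Then $F_s=F_I$ and $a_s(x)=\frac{1-\alpha}{\alpha}(\mu-x)$. Start $X$ from $F_I$ and redraw it independently from $F_I$ at Poisson rate $(1-\alpha)/\alpha$. The residual is a martingale, so conservatism is more accurate than its unbiased counterpart. This extends Example~4 of \citet{by2024} to every dimension.
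\end{example}

\begin{example}[Confusing Attributes]
Let $\Theta=\R^d$ and $Q=[0,1]^d$. Suppose $(\theta,\pi)$ and $(\theta,\pi')$ are centered Gaussian and both perceptions have the same invertible covariance $P$. Put $N=\E[\theta\pi^\top]-\E[\theta\pi'^\top]$, so that $a_s(x)=-NP^{-1}x$. Then $\rho$ is more accurate than $\rho'$ if and only if $N+N^\top$ is positive semidefinite.

For sufficiency, take the stationary Ornstein--Uhlenbeck process with drift $-NP^{-1}x$ and noise covariance $N+N^\top$; its marginal is $F_I$. For necessity, offer the allocations $q_0\pm v$ at zero price, with $q_0$ the center of $Q$ and $v\neq0$ small. By \eqref{eq:diff}, the advantage of $\rho$ is a positive multiple of $v^\top Nv$. The scalar case is in \citet[Section~4]{kz2021}.

In particular, let $\theta$ be standard normal and $\pi=K\theta$ for an invertible contraction $K$. This PGP is more accurate than its unbiased counterpart exactly when $K+K^\top-2KK^\top$ is positive semidefinite. Underreacting to each attribute at its own rate satisfies the condition. Shrinking the type and rotating it by a right angle does not.
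\end{example}

\subsection{Why One Garbling Is Not Enough}

Can continuous time be avoided? The following notion gives a one-step theorem as much room as possible.

\begin{definition}
A \textbf{flow} for $(\rho,\rho')$ is a non-negative Borel measure $\Gamma$ on $\Theta\times\Theta$, possibly of infinite mass, such that for every mechanism
\begin{equation}\label{eq:flow}
V_I(\M;\rho)-V_I(\M;\rho')=\int\ell(\theta,\pi)\,d\Gamma(\theta,\pi).
\end{equation}
\end{definition}

A flow says that $\rho'$ is worth the same as $\rho$ plus some additional mistakes, so its existence implies that $\rho$ is more accurate. A Blackwell garbling between unbiased PGPs gives a flow of mass one. More generally, a flow is a system of multipliers on the incentive constraints, as in \citet{cdw2016}. With finitely many perceptions in $\R^d$, Farkas' lemma supplies one whenever $\rho$ is more accurate.

\begin{prop}\label{prop:flow}
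\leavevmode
\begin{enumerate}[(a)]
\item If $\Theta=Q=[0,1]$, then $\rho$ is more accurate than $\rho'$ if and only if there is a flow for $(\rho,\rho')$.
\item If $\Theta=Q=[0,1]^2$, there are a prior with three atoms and PGPs with countably many perceptions such that $\rho$ is more accurate than $\rho'$, but there is no flow for $(\rho,\rho')$.
\end{enumerate}
\end{prop}

In part (b), perceptions lie on a curve that turns both left and right in every interval. The advantage of $\rho$ is a limit of mistakes between ever closer points of the curve. Yet there is a mechanism under which the two PGPs tie, although confusing any two distinct points of the curve is costly. Adding coordinates that are always zero extends the example, and those below, to every $d>2$.

\subsection{The Limits of Coarse Screening}

With one good, two-item menus suffice both to maximize the value of attention and to test accuracy. Let $\nu^*(\rho)$ be the supremum of $\nu(\M;\rho)$ over all mechanisms, and let $\nu_k(\rho)$ be the supremum over $k$-item menus.

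\begin{prop}\label{prop:menus}
Let $\Theta=Q=[0,1]^2$ and $k\ge2$.
\begin{enumerate}[(a)]
\item If $(\theta,\pi)$ takes $n$ values, then $\nu_k(\rho)\ge\min\{1,\lfloor k/2\rfloor/n\}\,\nu^*(\rho)$.
\item For every $n$ there is a prior with $n$ types and a deterministic PGP such that $\nu^*(\rho)>0$ and $\nu_k(\rho)\le(2k/n)\,\nu^*(\rho)$.
\item There are a prior and PGPs, all with finite support, such that $V_I(\M;\rho)\ge V_I(\M;\rho')$ for every $k$-item menu, but $D(\rho,\rho')>1/5$.
\end{enumerate}
\end{prop}

The agent in part (b) simply underestimates the second good by a constant. Strong incentives for attention then call for fine screening, in contrast to the scalar case. Part (c) is a consequence of bias. For unbiased PGPs, $V_I$ depends only on $u$, which $k$-item menus approximate uniformly on the square as $k$ grows. With bias, \eqref{eq:VI} also involves the allocation rule, which they cannot approximate uniformly.

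\section{Applications}\label{sec:app}

\subsection{Many Cognitive States}

A \emph{cognitive technology} $\mathcal T$ is a finite list of PGPs $\rho_i$ with costs $\kappa_i$. It yields welfare $V(\M;\mathcal T)\equiv\max_i\{V_I(\M;\rho_i)-\kappa_i\}$. For a probability vector $p$, let $\rho_p\equiv\sum_ip_i\rho_i$ and $\kappa_p\equiv\sum_ip_i\kappa_i$.

\begin{prop}\label{prop:states}
For cognitive technologies $\mathcal T=(\rho_i,\kappa_i)_i$ and $\mathcal T'=(\rho_j',\kappa_j')_j$,
\[
\sup_\M\,[V(\M;\mathcal T')-V(\M;\mathcal T)]=\max_j\,\min_p\,\big[D(\rho_p,\rho_j')+\kappa_p-\kappa_j'\big].
\]
\end{prop}

Together with Proposition~\ref{prop:dual}, this ranks technologies. Technology $\mathcal T$ is at least as good in every mechanism exactly when each state of $\mathcal T'$ can be imitated by a lottery over states of $\mathcal T$ whose cost saving covers its shortfall. The formula also identifies the states a designer can induce. Comparing one state $j$ with the rest of its own technology shows that $j$ is the unique best state in some mechanism if and only if $\kappa_j<\kappa_p+D(\rho_p,\rho_j)$ for every lottery $p$ over the other states.

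\subsection{Utility That Is Not Quasi-Linear}

Let $A$ be a compact metric space of outcomes, which may include payments. Types form a compact set of continuous Bernoulli utility functions $\theta:A\to\R$, no two of which represent the same preference over lotteries. A \emph{lottery mechanism} assigns a lottery on $A$ to each report, measurably and incentive compatibly. Suppose there are outcomes $a_0,a_1$, for instance two amounts of money, such that $w(\theta)\equiv\theta(a_1)-\theta(a_0)>0$ for every type.

Fix a continuous $v_0$ with $v_0(a_0)=0$ and $v_0(a_1)=1$, and put
\[
\hat\theta\equiv\frac{\theta-\theta(a_0)}{w(\theta)}-v_0 .
\]
These normalized types form an environment as in Section~\ref{sec:model}, where $B$ consists of the continuous functions vanishing at $a_0$ and $a_1$, and $Q$ consists of the functionals given by lotteries. Let $\hat\rho$ be the distribution of $(\hat\theta,\hat\pi)$ after reweighting probabilities by $w(\theta)/\E\,w(\theta)$.

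\begin{prop}\label{prop:nonql}
Expected utility is at least as high under $\rho$ as under $\rho'$ in every lottery mechanism if and only if $\hat\rho$ is more accurate than $\hat\rho'$.
\end{prop}

Proposition~\ref{prop:main} thus covers risk aversion and income effects. The only adjustment is that types with more at stake receive more weight.

\section{Conclusion}

We have characterized accuracy of perception without restricting the dimension of private information or the way it enters utility. Blackwell's martingale survives once bias is treated as a drift, and the departure from a martingale measures the welfare loss exactly. One-step garblings and tests by coarse menus, in contrast, are special to one dimension.

Two limitations remain. First, we allow the designer to use lotteries. If only deterministic allocations are feasible, our conditions are still sufficient for accuracy, but we do not claim that they are necessary. Second, Proposition~\ref{prop:dual} gives the largest value of attention as a dual program, and does not describe the maximizing mechanisms in closed form. Finding classes of multidimensional biases for which that program can be solved explicitly is a natural next step.

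\newpage
\appendix
\section{Appendix}

We use two standard theorems.
\begin{itemize}
\item \emph{Minimax} \citep{fan1953}. If $\Phi$ is affine in each argument on a product of convex sets, the first set is compact, and $\Phi$ is continuous in the first argument, then $\min\sup\Phi=\sup\min\Phi$.
\item \emph{Kantorovich duality} \citep[Theorem~5.10]{villani2009}. For probability measures $G,H$ on a Polish space and a continuous cost $c\ge0$, the minimum of $\int c\,d\gamma$ over couplings equals the supremum of $\int\varphi\,dG-\int\psi\,dH$ over bounded continuous functions with $\varphi(x)-\psi(z)\le c(x,z)$.
\end{itemize}

Let $R\equiv\sup_{q\in Q}\|q\|$. Fix a weak$^*$-dense sequence $(q_i)_{i\ge1}$ in $Q$. Then $h(z)=\sup_i\ip{q_i}{z}$, and $\ip{q_i}{z}$ is independent of $i$ only if $z=0$. A \emph{blend} is a map $g:B^l\to Q$ that averages finitely many fixed points of $Q$ with continuous weights.

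A \emph{menu function} is $u(x)=\max_{j\le k}\{\ip{\bar q_j}{x}-t_j\}$, with distinct $\bar q_j\in Q$. It is defined on all of $B$, and selecting the first maximizer gives a mechanism. It is \emph{tie-free} if the maximizer is unique $m$-almost everywhere. For $i\ne j$, only countably many level sets of $\ip{\bar q_i-\bar q_j}{\cdot}$ have positive $m$-measure. Perturbing the transfers therefore shows that every menu function is a uniform limit of tie-free ones.

\begin{appxlem}\label{lem:h}
Let $Z$ be an integrable $B$-valued random variable, let $\mathcal G$ be generated by a family of $B$-valued random variables, and let $c=\E[Z|\mathcal G]$.
\begin{enumerate}[(a)]
\item $\E\ip{\xi}{Z}\le\E\,h(c)$ for every $\mathcal G$-measurable $Q$-valued $\xi$. Moreover, $\E\,h(c)$ is the supremum of $\E\ip{\xi}{Z}$ over blends $\xi$ of finitely many members of the family.
\item If $\E Z=0$, then $\E\,h(c)\ge0$, with equality if and only if $c=0$ almost surely.
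\end{enumerate}
\end{appxlem}

\begin{proof}
(a) We have $\E\ip{\xi}{Z}=\E\ip{\xi}{c}\le\E\,h(c)$. By monotone convergence, $\E\,h(c)$ is approached by $\xi=\sum_{i\le k}\one_{A_i}q_i$, where $(A_i)$ is a $\mathcal G$-measurable partition. The vector of indicators is a limit in probability of continuous functions of finitely many members of the family. Project these functions onto the probability simplex and apply dominated convergence.

(b) For each $i$, the variable $h(c)-\ip{q_i}{c}$ is non-negative and has mean $\E\,h(c)$. If this mean is zero, then almost surely $\ip{q_i}{c}$ is independent of $i$, so $c=0$. The converse is clear.
\end{proof}

\begin{appxlem}\label{lem:transport}
For probability measures $G,H$ on $B$ with finite first moments, the infimum defining $T(G,H)$ is attained, and
\[
T(G,H)=\sup\Big\{\int u\,dG-\int u\,dH:\ u\text{ a tie-free menu function}\Big\}.
\]
\end{appxlem}

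\begin{proof}
Call the supremum $\sigma$; it is also the supremum over all menu functions. For any coupling and menu function, $u(X)\le u(\E[Z|X])+h(X-\E[Z|X])$. Jensen's inequality then gives $\sigma\le T(G,H)$.

For the converse, fix a blend $g:B\to Q$ and let $c_g(x,z)=\ip{g(x)}{x-z}$. Apply Kantorovich duality to the non-negative cost $c_g+R\|x\|+R\|z\|$. It shows that $\min_\gamma\int c_g\,d\gamma$ is approached by $\int\varphi\,dG-\int\psi\,dH$, where $\varphi,\psi$ are continuous and integrable and $\varphi(x)-\psi(z)\le c_g(x,z)$. For such a pair, put
\[
u(z)=\sup_x\{\varphi(x)+\ip{g(x)}{z-x}\}.
\]
Then $\varphi\le u\le\psi$. The supremum may be taken over a countable dense set, so $u$ is an increasing limit of menu functions. Monotone convergence yields $\int\varphi\,dG-\int\psi\,dH\le\int u\,dG-\int u\,dH\le\sigma$. Hence $\min_\gamma\int c_g\,d\gamma\le\sigma$ for every blend.

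The couplings form a convex, weakly compact set. On it, $\gamma\mapsto\int c_g\,d\gamma$ is continuous by uniform integrability. The blends form a convex set. By the minimax theorem, a single coupling satisfies $\E\ip{g(X)}{X-Z}\le\sigma$ for all blends. Lemma~\ref{lem:h}(a) gives $\E\,h(X-\E[Z|X])\le\sigma$ for this coupling.
\end{proof}

Let $\beta\equiv f'b'-fb\in L^1(m;B)$, with norm $\|\beta\|_1$. Since $f+f'=1$, the denominator of $a_s$ is at least $\min\{s,1-s\}$. Therefore $s\mapsto a_s$ is continuous from $(0,1)$ to $L^1(m;B)$. Also $F_s\le m$ and $\int\|a_s\|\,dF_s=\|\beta\|_1$.

\begin{appxlem}\label{lem:cont}
For any transition, $r\mapsto a_r(X_r)$ is bounded and continuous from $(0,1)$ to $L^1$. The residual is well defined, is continuous in $L^1$ on $[0,1]$, and has constant mean.
\end{appxlem}

\begin{proof}
For $a\in L^1(m;B)$, the map $r\mapsto a(X_r)$ is continuous in $L^1$. This is clear for bounded continuous $a$, and it extends by density because $\E\|a(X_r)\|\le\|a\|_{L^1(m)}$. Applying this to $a_s$ and to the identity gives the continuity claims. Finally, $\E X_s$ is affine in $s$ with slope $\E\pi-\E\pi'$, while $\E\,a_r(X_r)=(\E\theta-\E\pi')-(\E\theta-\E\pi)$ equals that slope.
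\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:dual}}

\begin{proof}
Let $D_0$ be the supremum of $V_I(\M;\rho')-V_I(\M;\rho)$ over mechanisms given by tie-free menu functions. Then $0\le D_0\le D(\rho,\rho')$. We show that every transition has defect at least $D(\rho,\rho')$, that both static expressions equal $D_0$, and that some transition has defect at most $D_0$. Together these prove the proposition.

\medskip\noindent\emph{Step 1: Every defect is at least $D(\rho,\rho')$.} Take a transition with finite defect $\varepsilon$, any mechanism, and $0<s<s'<1$. By \eqref{eq:IC}, \eqref{eq:defect} and Lemma~\ref{lem:h}(a),
\begin{align*}
(s'-s)\int u\,d(F_I-F_I')&=\E[u(X_{s'})-u(X_s)]\ge\E\ip{q(X_s)}{X_{s'}-X_s}\\
&\ge-\varepsilon(s'-s)+\int_s^{s'}\E\ip{q(X_s)}{a_r(X_r)}\,dr .
\end{align*}
Divide by $s'-s$ and let $s'\downarrow s$. Lemma~\ref{lem:cont} gives $\int u\,d(F_I-F_I')\ge-\varepsilon+\int\ip{q}{a_s}\,dF_s$. By \eqref{eq:diff}, $V_I(\M;\rho')-V_I(\M;\rho)\le\varepsilon$.

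\medskip\noindent\emph{Step 2: The static expressions.} For a tie-free menu function,
\begin{align*}
\frac2\lambda\int u\,d(G_\lambda-H_\lambda)
&=\int\Big[u(x)+\frac{u(x)-u(x-\lambda b'(x))}{\lambda}\Big]dF_I'(x)\\
&\quad-\int\Big[u(x)+\frac{u(x+\lambda b(x))-u(x)}{\lambda}\Big]dF_I(x).
\end{align*}
By convexity, the first quotient is at most $\ip{q(x)}{b'(x)}$ and the second is at least $\ip{q(x)}{b(x)}$. As $\lambda\downarrow0$, they converge to these bounds wherever there is no tie, and they are dominated by $R\|b'\|$ and $R\|b\|$. By \eqref{eq:VI}, the display is at most $V_I(\M;\rho')-V_I(\M;\rho)$ and converges to it. Lemma~\ref{lem:transport} now shows that $2T(G_\lambda,H_\lambda)/\lambda$ is at most $D_0$ and converges to $D_0$.

\medskip\noindent\emph{Step 3: A discrete transition.} Fix $n\ge2$ and $1\le k\le n-1$. Let $H$ be the distribution of $y-a_{k/n}(y)/n$ when $y\sim F_{k/n}$. For a tie-free menu function, convexity gives
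\[
u\big(y-a_{k/n}(y)/n\big)\ge u(y)-\ip{q(y)}{a_{k/n}(y)}/n .
\]
Hence, by \eqref{eq:diff},
\[
\int u\,dF_{(k-1)/n}-\int u\,dH\le\frac1n\Big[-\int u\,d(F_I-F_I')+\int\ip{q}{a_{k/n}}\,dF_{k/n}\Big]\le\frac{D_0}{n}.
\]
Take the coupling of $F_{(k-1)/n}$ and $H$ from Lemma~\ref{lem:transport}. Recover $y$ by drawing it from its conditional distribution given $y-a_{k/n}(y)/n$. Concatenating the resulting kernels gives a Markov chain $W_0,\dots,W_{n-1}$ with $W_k\sim F_{k/n}$ and
\[
\E\,h\Big(\E\big[W_{k-1}-W_k+\tfrac1n a_{k/n}(W_k)\,\big|\,W_0,\dots,W_{k-1}\big]\Big)\le\frac{D_0}{n}.
\]
Sum over $k$ and use Lemma~\ref{lem:h}(a). For $i\le j$ and every $Q$-valued $\xi$ determined by $W_0,\dots,W_i$,
\begin{equation}\label{eq:chain}
\E\Big\langle\xi,\;W_i-W_j+\frac1n\sum_{k=i+1}^ja_{k/n}(W_k)\Big\rangle\le\frac{j-i}{n}\,D_0 .
\end{equation}

\medskip\noindent\emph{Step 4: Compactness.} Consider the logit mechanism
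\[
u^\circ(x)=\log\sum_i2^{-i}e^{\ip{q_i}{x}},\qquad q^\circ(x)=\sum_ip_i(x)q_i,\qquad p_i(x)=2^{-i}e^{\ip{q_i}{x}-u^\circ(x)} .
\]
Its loss is
\[
\ell^\circ(y,x)=\log\sum_ip_i(x)e^{\ip{q_i}{y-x}}-\sum_ip_i(x)\ip{q_i}{y-x}.
\]
This is continuous, and by Jensen's inequality it is strictly positive when $y\ne x$. Taking $\xi=q^\circ(W_i)$ in \eqref{eq:chain} gives
\[
\E\,\ell^\circ(W_j,W_i)\le\frac{j-i}{n}\Big[\int u^\circ d(F_I-F_I')+R\|\beta\|_1+D_0\Big].
\]
Define $X^n_r=W_{k(r)}$, where $k(r)=\min\{\lceil nr\rceil,n-1\}$. The distribution of $X_r^n$ is at most $m$ and converges to $F_r$. Given $\eta>0$, choose a compact $K\subseteq\Theta$ with $m(\Theta\setminus K)<\eta$. On pairs in $K$ at distance at least $\eta$, $\ell^\circ$ is bounded away from zero. Markov's inequality gives a constant $C_\eta$, independent of $n$, $r$ and $s$, with
\begin{equation}\label{eq:equi}
\Pr(\|X^n_r-X^n_s\|\ge\eta)\le2\eta+C_\eta\,(|r-s|+1/n).
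\end{equation}
By tightness, $(X^n_r)_{r\in\mathbb Q\cap[0,1]}$ converges in distribution along a subsequence. By \eqref{eq:equi}, the limit is uniformly continuous in probability, so it extends to a process $X$ on $[0,1]$. Again by \eqref{eq:equi}, all finite-dimensional distributions converge along the subsequence. Thus $X$ is a transition.

\medskip\noindent\emph{Step 5: Its defect.} Fix $0\le s<s'<1$, a blend $g$, and times $r_1,\dots,r_l\le s$. Let $\xi^n=g(X^n_{r_1},\dots,X^n_{r_l})$, and define $\xi$ in the same way from $X$. For every $a\in L^1(m;B)$ and every $r$,
\[
\E\ip{\xi^n}{a(X^n_r)}\to\E\ip{\xi}{a(X_r)} .
\]
This holds for bounded continuous $a$, and it extends by density because all the marginals are at most $m$.

Apply \eqref{eq:chain} to $\xi^n$ with $i=k(s)$ and $j=k(s')$. The sum there contributes
\[
\int_{i/n}^{j/n}\E\ip{\xi^n}{a_{k(r)/n}(X^n_r)}\,dr .
\]
The integrand is bounded by $R\|\beta\|_1$. For $r\in(0,1)$ it converges to $\E\ip{\xi}{a_r(X_r)}$, because $a_{k(r)/n}\to a_r$ in $L^1(m;B)$. In the limit, $\E\ip{\xi}{Y_s-Y_{s'}}\le D_0(s'-s)$. The case $s'=1$ follows from Lemma~\ref{lem:cont}. By Lemma~\ref{lem:h}(a), the defect of $X$ is at most $D_0$.
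\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:main}}

\begin{proof}
Since $\E\,b(\pi)=\E\theta-\E\pi$ and $\E\,b'(\pi')=\E\theta-\E\pi'$, the measures $G_\lambda$ and $H_\lambda$ have the same mean. By Lemmas~\ref{lem:h}(b) and~\ref{lem:transport}, $T(G_\lambda,H_\lambda)\ge0$, with equality exactly when $H_\lambda$ is a mean-preserving spread of $G_\lambda$. By Lemmas~\ref{lem:h}(b) and~\ref{lem:cont}, a transition has defect zero exactly when its residual is a martingale. Now apply Proposition~\ref{prop:dual}.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:flow}}

\begin{proof}
(a) A flow implies accuracy by \eqref{eq:IC}. Conversely, suppose $\rho$ is more accurate. In one dimension $q$ is non-decreasing and $\ell(\theta,\pi)=\int_\pi^\theta[q(r)-q(\pi)]\,dr$. Write $q=\int_0^1\one\{q>z\}\,dz$. By Tonelli's theorem, it suffices to obtain \eqref{eq:flow} for the rules $\one_{(x,1]}$ with $x\in[0,1)$ and $\one_{[x,1]}$ with $x\in(0,1]$, since constant rules give zero on both sides.

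For the first kind of rule, the left side of \eqref{eq:flow} is
\[
\Lambda(x)=\E[(\theta-x)\one\{\pi>x\}]-\E[(\theta-x)\one\{\pi'>x\}]\ge0 .
\]
This function is bounded and right-continuous, and its left limit $\Lambda(x-)$ is the value for the second kind of rule. For $c>0$, the set $O_c=\{x\in(0,1):\min\{\Lambda(x),\Lambda(x-)\}>c\}$ is open. Define
\[
\Gamma=\int_0^\infty\sum_{(y,z)}\frac{\delta_{(y,z)}+\delta_{(z,y)}}{z-y}\,dc ,
\]
where the sum is over the component intervals $(y,z)$ of $O_c$. The integrand is measurable, because the endpoints of the component containing a given rational are monotone in $c$.

We have $\ell(y,z)+\ell(z,y)=(z-y)[q(z)-q(y)]$. For $q=\one_{(x,1]}$, level $c$ therefore contributes the number of components with $y\le x<z$. By right-continuity, this number is one if $\Lambda(x)>c$ and zero if $\Lambda(x)<c$. So $\int\ell\,d\Gamma=\Lambda(x)$. The same argument with left limits handles $\one_{[x,1]}$.

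\medskip\noindent(b) \emph{The curve.} Choose distinct $s_1,s_2,\dots$ in $(0,1)\setminus\{\frac14,\frac12\}$ such that the even-indexed and the odd-indexed points are both dense. Let $c_k=2^{-k-3}$ and
\[
\varphi_+(x)=\sum_{k\text{ even}}c_k(x-s_k)^+,\qquad\varphi_-(x)=\sum_{k\text{ odd}}c_k(x-s_k)^+ .
\]
Both functions are strictly convex on $[0,1]$, with slopes in $[0,\frac18]$. Let $\gamma(s)=(s,\frac14+\varphi_+(s)-\varphi_-(s))$ and $I=\{k:\frac14<s_k<\frac12\}$. Write $q^{(2)}$ for the second coordinate of $q$, and define
\[
L(\M)=\ip{q(\gamma(\tfrac12))}{\gamma'(\tfrac12)}-\ip{q(\gamma(\tfrac14))}{\gamma'(\tfrac14)}-\sum_{k\in I}(-1)^kc_k\,q^{(2)}(\gamma(s_k)).
\]

We claim that $L(\M)\ge0$ for every mechanism. Let $r_0<\dots<r_N$ consist of $\frac14$, $\frac12$ and the $s_k$ with $k\in I$ and $k\le n$. Let $\bar q$ be the piecewise linear interpolation of $q\circ\gamma$ at these points. Incentive compatibility gives
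\[
0\le\sum_i\frac{\ip{q(\gamma(r_{i+1}))-q(\gamma(r_i))}{\gamma(r_{i+1})-\gamma(r_i)}}{r_{i+1}-r_i}=\int_{1/4}^{1/2}\ip{\bar q\,'(s)}{\gamma'(s)}\,ds .
\]
Integration by parts turns the right side into the formula for $L$, with $\bar q(s_k)$ in place of $q(\gamma(s_k))$. This differs from $L(\M)$ by at most $\sum_{k>n}c_k$. Letting $n\to\infty$ proves the claim.

\medskip\noindent\emph{The PGPs.} Write $L(\M)=\sum_j\ip{q(x_j)}{v_j}$, where the $x_j$ are distinct points of $[\frac14,\frac12]\times[\frac3{16},\frac5{16}]$ and $v_j\ne0$. Since $L$ vanishes on constant rules, $\sum_jv_j=0$. Let $|\cdot|$ be the $\ell^1$ norm and $C=\sum_j|v_j|<\infty$. Under both PGPs, let $x_j$ be perceived with probability $|v_j|/C$. Set $b'=0$ and $b(x_j)=v_j/(8|v_j|)$.

The points $x_j$ and $x_j+b(x_j)$ lie in the triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$. Given the perception, draw the true type from these vertices with the required conditional mean. The unconditional means agree because $\sum_jv_j=0$, and a distribution on the three vertices is determined by its mean. So the two PGPs share a prior. By \eqref{eq:VI},
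\[
V_I(\M;\rho)-V_I(\M;\rho')=L(\M)/(8C)\ge0 .
\]

\medskip\noindent\emph{There is no flow.} Let $\M^*$ have indirect utility
\[
u^*(x,y)=\max\{\tfrac14+\varphi_+(x),\ \varphi_-(x)+y\}.
\]
The two terms agree exactly on the curve. Using right derivatives, assign $(\varphi_+'(x),0)$ below the curve and $(\varphi_-'(x),1)$ above it. On the curve, use the second allocation at $\gamma(s_k)$ for even $k$, and the first everywhere else. These allocations are subgradients of $u^*$ and lie in $Q$, so $\M^*$ is a mechanism. Moreover,
\[
L(\M^*)=\varphi_+'(\tfrac12)-\varphi_+'(\tfrac14)-\sum_{k\in I,\ k\text{ even}}c_k=0 .
\]
Along every non-vertical segment, $u^*$ is the maximum of two strictly convex functions, and so is strictly convex. The loss in $\M^*$ is therefore positive whenever the first coordinates $\theta^{(1)}$ and $\pi^{(1)}$ differ. Hence any flow is concentrated on $\{\theta^{(1)}=\pi^{(1)}\}$.

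Now take the mechanism with $u(x,y)=x^2/2$ and $q(x,y)=(x,0)$. Its loss is $(\theta^{(1)}-\pi^{(1)})^2/2$, so the right side of \eqref{eq:flow} is zero. But $L=\frac14$ for this mechanism, a contradiction.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:menus}}

\begin{proof}
(a) Given a mechanism, select the $\min\{n,\lfloor k/2\rfloor\}$ pairs $(\theta,\pi)$ that contribute most to $\E\,\ell$. Retain only the outcomes assigned to the types and perceptions in these pairs, and break ties so that each of them keeps its outcome. The result is a $k$-item menu. The selected losses are unchanged, and all other losses are non-negative.

\medskip\noindent(b) For $i=1,\dots,n$, let $s_i=i/n$, $\pi_i=(s_i,s_i^2/2)$ and $\theta_i=\pi_i+(0,\eta)$, where $\eta=1/(2n^2)$. The types $\theta_i$ are equally likely, and $\theta_i$ is perceived as $\pi_i$. In any mechanism,
\[
\ell(\theta_i,\pi_i)\le\ip{q(\theta_i)-q(\pi_i)}{\theta_i-\pi_i}\le\eta .
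\]
Consider $u(x,y)=\max\{x^2/2,y\}$, with allocation $(x,0)$ on and below the parabola and $(0,1)$ above it. Every loss equals $\eta$, so $\nu^*(\rho)=\eta$.

Now take a $k$-item menu, and suppose one outcome is assigned to $\pi_i,\pi_j,\pi_l$ with $i<j<l$. The set of types for which it is optimal is convex. The chord from $\pi_i$ to $\pi_l$ passes above $\pi_j$ by $(s_j-s_i)(s_l-s_j)/2\ge\eta$. So this set contains $\theta_j$, and $\ell(\theta_j,\pi_j)=0$. Each outcome thus accounts for at most two positive losses, which gives $\nu_k(\rho)\le2k\eta/n$.

\medskip\noindent(c) Let $n=160k^2$. Choose $s_1<\dots<s_{2n}$ in $[\frac12,\frac34]$ and let $\pi_i=(s_i,s_i^2/2)$. The prior and the PGPs are as follows.
\begin{itemize}
\item With probability $\frac1{10}$, the type is a uniformly drawn corner of the square. It is perceived correctly under $\rho$, and as the center $z$ of the square under $\rho'$.
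\item With probability $\frac9{10}$, the type is $(\frac12,0)$ or $(\frac12,1)$ with equal chance. Under $\rho'$, the perception is uniform on all the $\pi_i$, independently of the type. Under $\rho$, it is uniform on the odd indices for the first type and on the even indices for the second.
\end{itemize}
Let $J\ge0$ be the average of $u$ over the corners minus $u(z)$. Then
\begin{equation}\label{eq:gap}
V_I(\M;\rho)-V_I(\M;\rho')=\frac J{10}+\frac9{40n}\sum_{j=1}^n\big[q^{(2)}(\pi_{2j})-q^{(2)}(\pi_{2j-1})\big].
\end{equation}
The function $\ell(\cdot,z)$ is convex, is non-negative, and averages $J$ over the corners. It therefore lies in $[0,4J]$ on the square. Its subgradient inequality between $\pi_i$ and $\pi_i\pm(0,\frac18)$ gives $|q^{(2)}(\pi_i)-q^{(2)}(z)|\le32J$. So every term of the sum is at least $-64J$.

Suppose $\M$ is a $k$-item menu. If $\pi_{2j-1}$ and $\pi_{2j}$ receive different outcomes, the utility difference between these outcomes vanishes on the arc of the parabola between them. Along the parabola, that difference is a non-zero polynomial of degree at most two. The arcs are disjoint, so at most $k(k-1)$ terms of the sum are non-zero. Thus \eqref{eq:gap} is at least $J(\frac1{10}-\frac{9\cdot64}{40\cdot160})\ge0$.

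Finally, take $u(x,y)=\max\{x^2/2,y\}$ as in (b), but assign $(0,1)$ to the odd-indexed $\pi_i$. This is also a subgradient there. Then $J=\frac18$, and \eqref{eq:gap} equals $\frac1{80}-\frac9{40}=-\frac{17}{80}<-\frac15$.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:states}}

\begin{proof}
The left side equals
\[
\max_j\,\sup_\M\,\min_p\,\big[V_I(\M;\rho_j')-\kappa_j'-V_I(\M;\rho_p)+\kappa_p\big].
\]
Mechanisms form a convex set because $Q$ is convex. The bracket is affine in $\M$ and in $p$, and $p$ ranges over a compact simplex. The minimax theorem exchanges $\sup_\M$ and $\min_p$, which gives the formula.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:nonql}}

\begin{proof}
The map $\theta\mapsto\hat\theta$ is continuous and injective on a compact set, so it is a homeomorphism onto its image. Type $\theta$ ranks lotteries as $\hat\theta+v_0$ does. For a lottery mechanism $y$,
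\begin{equation}\label{eq:reweight}
\E\ip{y(\pi)}{\theta}=\E\,\theta(a_0)+\E[w(\theta)]\;\hat\E\big[\ip{y(\pi)}{\hat\theta}+\ip{y(\pi)}{v_0}\big],
\end{equation}
where $\hat\E$ is the reweighted expectation. The last expectation is the inattentive utility under $\hat\rho$ in the mechanism with $q=y$ and $t=-\ip{y}{v_0}$. The other terms depend only on the prior. This proves sufficiency.

For necessity, Proposition~\ref{prop:dual} allows us to consider only finite menus $(\bar q_j,t_j)_j$ in the normalized environment. Represent each $\bar q_j$ by a lottery $y_j$. For small $\eta>0$, define
\[
\tilde y_j=\eta y_j+(1-\eta)\big[(\tfrac12+\tau_j)\delta_{a_1}+(\tfrac12-\tau_j)\delta_{a_0}\big],\qquad
\tau_j=-\frac{\eta\,(t_j+\ip{y_j}{v_0})}{1-\eta}.
\]
These are lotteries, and $\ip{\tilde y_j}{\hat\theta+v_0}=\eta\,(\ip{\bar q_j}{\hat\theta}-t_j)+(1-\eta)/2$. Replacing each outcome $(\bar q_j,t_j)$ by $\tilde y_j$ therefore gives a lottery mechanism. By \eqref{eq:reweight}, the advantage of $\rho$ over $\rho'$ in that mechanism is $\eta\,\E[w(\theta)]$ times the advantage of $\hat\rho$ over $\hat\rho'$ in the menu. The latter is thus non-negative.
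\end{proof}

\end{document}
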